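\documentclass[10pt]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\na}{\nabla}
\newcommand{\Lap}{\Delta}
\newcommand{\irn}{\int_{\Rn}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[2][ ]{\|#2\|_{#1}}
\newcommand{\wtil}{\widetilde{w}}
\newcommand{\what}{\widehat{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hele-Shaw asymptotics and classification of large-time profiles for a degenerate nonlocal replicator equation in $\Rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent
{\bf Abstract:} We determine the large-time behaviour of positive unit mass solutions to
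\[
 u_t=u\Lap u+u\irn|\na u|^2,\qquad u(\cdot,0)=u_0
\]
in $\Rn$, $n\ge1$. For rapidly decaying $u_0$ it is governed by a free boundary problem: the solution follows the normalized torsion functions of the Hele-Shaw flow generated by $-\ln u_0$. If $-\ln u_0$ is asymptotically homogeneous, the rescaled solution converges to the torsion function of a bounded set, and every smooth strictly star-shaped domain arises in this way. Algebraic tails lead to self-similar solutions instead. We prove that every asymptotic profile is of torsion type or of self-similar type, and for radially nonincreasing data we give a necessary and sufficient condition for a profile to exist.\\
The proofs rest on a comparison of the time integral of the solution with solutions of an obstacle problem.\\[0.3cm]
{\bf Math Subject Classification (2020):} 35B40, 35K65, 35R35, 35C06, 91A22
\end{abstract}

\section{Introduction}
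The Cauchy problem
\begin{equation}\label{eq:prob}
 u_t=u\Lap u+u\irn|\na u|^2\quad\mbox{in }\Rn\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
describes a population whose strategies range over $\Rn$ and evolve by replicator dynamics, with the Laplacian in place of a payoff matrix. The basic question about this model is which distribution of strategies the population eventually adopts. We study it under the assumption
\begin{itemize}
\item[(H)] $u_0\in C^0(\Rn)$ is positive, $u_0(x)\to0$ as $|x|\to\infty$, and $\irn u_0=1$.
\end{itemize}
Then \eqref{eq:prob} has exactly one solution $u$, and $u(t)$ is a probability density for all $t$ (Lemma \ref{lem:transform}).

The equation was introduced in \cite{KPY,PS}, where a one-parameter family of radial self-similar solutions was constructed. For the Dirichlet problem in a smooth bounded domain $D$, Kavallaris, Lankeit and Winkler \cite{KLW} showed that unit mass separates decay from blow-up. Lankeit \cite{L} proved that the unit mass solutions constructed there converge to $\Phi[D]/T[D]$. Here and below, for a bounded open set $D$, the \emph{torsion function} $\Phi[D]\in W_0^{1,2}(D)$ is the solution of $-\Lap\Phi=1$ in $D$, extended by zero, and $T[D]=\int\Phi[D]$.

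The whole space has no torsion function, and the population has to spread. Lankeit and Winkler \cite{LW} constructed global solutions of \eqref{eq:prob} and found that the growth of
\[
 \E(t)=\int_0^t\irn|\na u|^2
\]
depends on the tail of $u_0$. For tails like $|x|^{-\gamma}$ they obtained $\frac{\gamma-n-\eps}{n+2}\ln t-C\le\E(t)\le\frac{\gamma-n}{n+2}\ln t+C$. For tails like $e^{-\alpha|x|^\beta}$ they obtained $ct^{\frac\beta{\beta+n+2}-\eps}\le\E(t)\le Ct^{\frac{\beta}{\beta+n+2}}$. These bounds build on decay estimates of Fila and Winkler for $v_s=v^p\Lap v$ \cite{FW1,FW2}. To our knowledge, nothing has been proved about the shape of $u(t)$ for large $t$, not even whether the solutions of \cite{KPY,PS} attract any others.

We will show that a population with light tails selects a growing bounded set of strategies, and equilibrates on this set as if it were the domain in \cite{L}. To describe the set, let $\psi=-\ln u_0$. For $\lambda\in\R$ let $Z_\lambda$ be the compactly supported solution of the obstacle problem
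\begin{equation}\label{eq:obstacle}
 Z_\lambda\ge0,\qquad \Lap Z_\lambda\le\psi-\lambda\ \mbox{ in }\Rn,\qquad \Lap Z_\lambda=\psi-\lambda\ \mbox{ in }D_\lambda:=\set{Z_\lambda>0}.
\end{equation}
This is the weak form of the Hele-Shaw flow in which $\partial D_\lambda$ advances with normal velocity $|\na\Phi[D_\lambda]|/(\psi-\lambda)$. For $t>0$ define $\lambda(t)$ and $z(t)$ by
\[
 \irn Z_{\lambda(t)}=t,\qquad z(t)=\frac{\Phi[D_{\lambda(t)}]}{T[D_{\lambda(t)}]}.
\]
Our first result needs no symmetry, monotonicity or lower bound for the tail of $u_0$.

\begin{theorem}\label{thm:HS}
 Let $u_0$ satisfy (H) and $u_0^\theta\in L^1(\Rn)$ for all $\theta>0$, and put
\[
 h(\lambda)=\ln\lambda+\inf_{0<\theta\le1/2}\Big(\theta\lambda+\ln\irn u_0^\theta\Big).
\]
 Then $h(\lambda)=o(\lambda)$ as $\lambda\to\infty$, and there is $C>0$ such that for all large $t$
\[
 |\E(t)-\lambda(t)|\le C\,h(\lambda(t))\qquad\mbox{and}\qquad\int_1^t\irn|\na u-\na z|^2\le C\,h(\lambda(t))^2 .
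\]
 In particular, $\E(t)\sim\lambda(t)$. If $u_0(x)\le C_0e^{-|x|^\beta}$ for some $C_0,\beta>0$, then
\[
 \int_1^t\irn|\na u-\na z|^2\le C\ln^2t,\qquad\mbox{whereas}\qquad\int_1^t\irn|\na u|^2\ge t^\eta
\]
 for some $\eta>0$ and all large $t$.
\end{theorem}

If the tail has an asymptotic shape, the rescaled solution converges. Let $X=L^1(\Rn)\cap L^\infty(\Rn)\cap W^{1,2}(\Rn)$.

\begin{theorem}\label{thm:fast}
 Let $Q\in C^0(\Rn)$ be positive in $\Rn\setminus\set0$ and homogeneous of degree $\beta>0$. Let $K$ be the set $D_1$ obtained from \eqref{eq:obstacle} with $Q$ in place of $\psi$. If $u_0$ satisfies (H) and $-\ln u_0(x)/Q(x)\to1$ as $|x|\to\infty$, then, as $t\to\infty$,
\[
 \rho(t)^n\,u(\rho(t)\,\cdot\,,t)\to\frac{\Phi[K]}{T[K]}\ \mbox{ in }X\quad\mbox{and}\quad\E(t)\sim\rho(t)^\beta,\qquad\mbox{where }\rho(t)=\Big(\frac{\beta+n+2}{\beta\,T[K]}\;t\Big)^{\frac1{\beta+n+2}}.
\]
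 For each $\beta>0$, every smooth bounded domain that is strictly star-shaped with respect to the origin is the set $K$ of some such $Q$.
\end{theorem}

\begin{remark}
 For a Gaussian $u_0=c\exp(-\sum q_ix_i^2)$ there are unique $a_i>0$ with $q_i=a_i+2a_i^2/S$, where $S=\sum a_j$. (Solve $b_i+2b_i^2=q_i/S$ for $b_i=a_i/S$, and choose $S$ so that $\sum b_i=1$.) The function $\frac1{4S}(1-\sum a_ix_i^2)_+^2$ solves the obstacle problem for $Q=\sum q_ix_i^2$ and $\lambda=1$. Hence the limit is a multiple of $(1-\sum a_ix_i^2)_+$. Unless $u_0$ is radial, the ellipsoid $K$ is neither a ball nor a sublevel set of $Q$: the anisotropy of the data is reduced, but it persists for all time.
\end{remark}

Self-similar solutions appear for algebraic tails. They need not be radial.

\begin{theorem}\label{thm:alg}
 Let $\gamma>n$, and let $g\in C^0(\Rn\setminus\set0)$ be positive and homogeneous of degree $-\gamma$, with $g(e_1)=1$. There is exactly one positive probability density $F=F_g\in C^2(\Rn)$ such that $t^{-\frac n{n+2}}F(t^{-\frac1{n+2}}x)$ solves the differential equation in \eqref{eq:prob} and $F/g$ has a positive finite limit at infinity. It satisfies
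\begin{equation}\label{eq:profile}
 F\Lap F+\frac1{n+2}\big(y\cdot\na F+\gamma F\big)=0 .
\end{equation}
 If $u_0$ satisfies (H) and $u_0(Ry)/u_0(Re_1)\to g(y)$ as $R\to\infty$, locally uniformly in $\Rn\setminus\set0$, then
\[
 t^{\frac n{n+2}}\,u(t^{\frac1{n+2}}\,\cdot\,,t)\to F_g\ \mbox{ in }X\qquad\mbox{and}\qquad t\irn|\na u(t)|^2\to\frac{\gamma-n}{n+2}\qquad\mbox{as }t\to\infty.
\]
\end{theorem}

There is no third kind of limit. We call $f$ an \emph{asymptotic profile} of $u$ if $\rho(t)^nu(\rho(t)\,\cdot\,,t)\to f$ in $L^1(\Rn)\cap L^\infty(\Rn)$ as $t\to\infty$ for some positive function $\rho$.

\begin{theorem}\label{thm:class}
 Let $u_0$ satisfy (H).\\
 i) If $u$ has an asymptotic profile $f$, then $\set{f>0}$ is star-shaped with respect to the origin. In this set, either $-\Lap f$ is a positive constant, or a mass-preserving dilation of $f$ solves \eqref{eq:profile} for some $\gamma>n$.\\
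 ii) Let $u_0$ be radially symmetric and nonincreasing. Then $u$ has an asymptotic profile if and only if the limit
\[
 \gamma=\lim_{r\to\infty}\frac n{|B_r|}\int_{B_r}\ln\frac{u_0(x)}{u_0(re_1)}\,dx
\]
 exists and belongs to $(n,\infty]$. Up to dilation, the profile is $F_g$ with $g(y)=|y|^{-\gamma}$ if $\gamma<\infty$, and a multiple of $(1-|y|^2)_+$ if $\gamma=\infty$.
\end{theorem}

For non-radial data our conditions for convergence are only sufficient; we do not characterize the domains of attraction in that case.

Several ingredients of the proofs have precedents. The reduction of \eqref{eq:prob} to $v_s=v\Lap v$ is from \cite{LW}, and $\ln u$ was tested against torsion functions of subdomains in \cite{KLW,L}. Integration in time is the classical way from Hele-Shaw flow to an obstacle problem \cite{EJ}. It also links finite-dimensional replicator dynamics to best replies \cite{HSV}. Hele-Shaw problems arise as singular limits of nonlinear diffusion \cite{CF}, and sets like $D_\lambda$ occur as droplets of Coulomb gases \cite{HM}. The closest large-time result we know is that of Galaktionov and V\'azquez \cite{GV}, who found a parabolic profile for the one-dimensional equation $u_t=(e^{-1/u})_{xx}$. Theorem \ref{thm:class} ii) is in the spirit of the work of Menon and Pego \cite{MP} on coagulation. The main new tool is Lemma \ref{lem:key}, which encloses the solution between torsion functions of the sets $D_\lambda$, for all data and at all times.

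Section \ref{sec:known} contains the solution concept and the reduction to a local equation. In Section \ref{sec:obstacle} we study \eqref{eq:obstacle}, and in Section \ref{sec:key} we compare it with the parabolic problem. Sections \ref{sec:HS}--\ref{sec:class} give the proofs of the four theorems.

\section{Definitions and known results}\label{sec:known}

Integrals without a domain are taken over $\Rn$, and $\norm[p]{\cdot}$ is the norm of $L^p(\Rn)$. Inequalities involving torsion functions hold almost everywhere. We use that $\Phi[D]$ increases with $D$, that $\int|\na\Phi[D]|^2=T[D]$, and that
\begin{equation}\label{eq:talenti}
 \norm[\infty]{\Phi[D]}\le C(n)|D|^{2/n},
\end{equation}
see \cite{Tal}. A continuous function in $W^{1,2}(\Rn)$ that vanishes outside $D$ belongs to $W_0^{1,2}(D)$.

A positive function $b\in C^0([0,\infty))$ is \emph{regularly varying} of index $\alpha$ if $b(\theta R)/b(R)\to\theta^\alpha$ as $R\to\infty$ for all $\theta>0$. The following facts are in \cite[Ch.~1]{BGT}. The convergence is locally uniform. For regular variation it suffices that the quotient has a positive finite limit for all $\theta$ in a set of positive measure. For each $\eps>0$ we have $b(\theta R)/b(R)\le2\max\set{\theta^{\alpha+\eps},\theta^{\alpha-\eps}}$ when $R$ and $\theta R$ are large (Potter's bound). If $\alpha>-1$, then $\int_0^Rb\sim Rb(R)/(1+\alpha)$ (Karamata's theorem).

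\begin{defn}
 A \emph{solution} of \eqref{eq:prob} is a positive function $u\in C^0(\Rn\times[0,\infty))\cap C^{2,1}(\Rn\times(0,\infty))$ that is bounded on bounded time intervals, for which $t\mapsto\int|\na u(t)|^2$ is finite and continuous on $(0,\infty)$ and integrable near $0$, and which satisfies \eqref{eq:prob} pointwise.
\end{defn}

For positive $v_0\in C^0(\Rn)\cap L^\infty(\Rn)$, the problem
\begin{equation}\label{eq:v}
 v_s=v\Lap v\quad\mbox{in }\Rn\times(0,\infty),\qquad v(\cdot,0)=v_0,
\end{equation}
has a classical solution with $0<v\le\norm[\infty]{v_0}$, see \cite[Prop.~1.1]{FW1}. If moreover $v_0\in L^1(\Rn)$, then by \cite[Lemma 2.5]{LW}
\begin{equation}\label{eq:mass}
 m(s):=\int v(s)=\int v_0-\int_0^s\int|\na v|^2 .
\end{equation}

\begin{lemma}\label{lem:v}
 i) Positive classical solutions of \eqref{eq:v} that are bounded on bounded time intervals are ordered if their data are. In particular, $v$ is unique in this class, and $\norm[\infty]{v(s)}$ is nonincreasing.\\
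 ii) The function $s\mapsto sv(x,s)$ is nondecreasing, that is, $-\Lap v\le\frac1s$.\\
 iii) If $B$ is a ball, $s_0>0$ and $v_0\ge\Phi[B]/s_0$, then $v(s)\ge\Phi[B]/(s+s_0)$.\\
 iv) If $v_0\in L^1(\Rn)$ and $s>0$, then $v(x,s)\to0$ as $|x|\to\infty$, and
\begin{equation}\label{eq:grad}
 \int|\na\min\set{v(s),a}|^2\le\frac1s\int\min\set{v(s),a}\qquad\mbox{for all }a\in(0,\infty].
\end{equation}
 Moreover, $s\mapsto\int|\na v(s)|^2$ is continuous on $(0,\infty)$.
\end{lemma}
\begin{proof}
 i) Let $v_1(0)\le v_2(0)$. Kato's inequality gives $\partial_s(\ln v_1-\ln v_2)_+\le\Lap(v_1-v_2)_+$ in distributions. Testing with cut-offs of $\zeta=e^{-\sqrt{1+|x|^2}}$, we obtain
\[
 \int(\ln v_1-\ln v_2)_+(s)\,\zeta\le C\int_0^s\int(v_1-v_2)_+\,\zeta<\infty.
\]
 Since $(v_1-v_2)_+\le v_1(\ln v_1-\ln v_2)_+$, Gronwall's lemma shows that $v_1\le v_2$.

 ii) This is the homogeneity argument of \cite{BC}: for $\theta>1$, the solution $\theta v(x,\theta s)$ has larger data than $v$.

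 iii) For $\theta>1$, the function $\Phi[B]/(\theta(s+s_0))$ is a strict subsolution in $B$, and it lies strictly below $v$ on the parabolic boundary. Hence there is no first point of contact. Let $\theta\searrow1$.

 iv) By ii), $v(x,s)\le|B_r|^{-1}\int_{B_r(x)}v(s)+r^2/s$ for all $r>0$, which gives the decay. Test $-\Lap v\le\frac1s$ with the compactly supported function $(\min\set{v,a}-b)_+$ and let $b\searrow0$ to obtain \eqref{eq:grad}. For $s\in[s_1,s_2]$ we have $v(s)\le\frac{s_2}{s_1}v(s_2)$. Thus \eqref{eq:grad} with small $a$ shows that the integral of $|\na v(s)|^2$ outside a large ball is small, uniformly in $s\in[s_1,s_2]$. Continuity follows.
\end{proof}

\begin{lemma}\label{lem:transform}
 Let $u_0$ satisfy (H), and let $v$ solve \eqref{eq:v} with $v_0=u_0$. Then \eqref{eq:prob} has exactly one solution. It is given by
\[
 u(t)=\frac{v(s)}{m(s)},\qquad t=\int_0^sm,\qquad\mbox{and}\qquad\E(t)=-\ln m(s).
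\]
\end{lemma}
\begin{proof}
 Since $sm(s)$ is nondecreasing, $t\to\infty$ as $s\to\infty$. By \eqref{eq:mass} and Lemma \ref{lem:v} iv), $m'=-\int|\na v|^2$ for $s>0$. Differentiation shows that $u$ is a solution and that $\E=-\ln m$.

 Conversely, if $u$ is any solution, then $e^{-\E(t)}u(t)$ solves \eqref{eq:v} in the variable $s=\int_0^te^{\E}$, and hence equals $v$. Consequently $\frac d{ds}e^{-\E}=-e^{-2\E}\int|\na u|^2=m'$, so that $e^{-\E}=m$.
\end{proof}

It will be convenient to use logarithmic time. We regard
\[
 w=sv(s),\qquad U=\int_0^sv,\qquad N=\norm[\infty]w,\qquad M=\int w,\qquad\mu=-\ln\norm[\infty]{v(s)}=\ell-\ln N
\]
as functions of $\ell=\ln s$. Then $U_\ell=w$, the function $w$ is nondecreasing in $\ell$, and $-\Lap w\le1$. Integrating $(\ln v)_s=\Lap v$ gives, with $\psi=-\ln v_0$,
\begin{equation}\label{eq:U}
 \Lap U=\ln v+\psi\qquad\mbox{in }\mathcal D'(\Rn).
\end{equation}
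In the setting of Lemma \ref{lem:transform},
\begin{equation}\label{eq:dict}
 u=\frac wM,\qquad dt=M\,d\ell,\qquad t=\int U,\qquad\E=\ell-\ln M=\mu+\ln\norm[\infty]u .
\end{equation}

\section{An obstacle problem}\label{sec:obstacle}

In this section $\psi\in C^0(\Rn)$ satisfies $\psi(x)\to\infty$ as $|x|\to\infty$. We abbreviate $\Phi_\lambda=\Phi[D_\lambda]$ and $T(\lambda)=T[D_\lambda]$.

\begin{lemma}\label{lem:obstacle}
 For each $\lambda\in\R$, problem \eqref{eq:obstacle} has a unique continuous, compactly supported solution. It lies in $W^{2,p}(\Rn)$ for all $p<\infty$ and has the following properties.\\
 i) If $Y\in C^0(\Rn)$ is nonnegative and $\Lap Y\le\psi-\lambda$, then $Z_\lambda\le Y$.\\
 ii) Let $\underline\psi\le\psi$ be radial, nondecreasing and continuous, except possibly for a logarithmic singularity at the origin. If $\Lambda(r)$ is its mean value over $B_r$, then $D_{\Lambda(r)}\subset B_r$. Equality holds if $\underline\psi=\psi$ and $\Lambda(r)>\psi(0)$.\\
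 iii) We have $\set{\psi<\lambda}\subset D_\lambda$ and $\int_{D_\lambda}(\psi-\lambda)=0$.\\
 iv) For $\lambda'<\lambda$ we have $D_{\lambda'}\subset D_\lambda$ and $(\lambda-\lambda')\Phi_{\lambda'}\le Z_\lambda-Z_{\lambda'}\le(\lambda-\lambda')\Phi_\lambda$. Hence $Z_\lambda=\int_{-\infty}^\lambda\Phi_\sigma\,d\sigma$.
\end{lemma}
\begin{proof}
 If $Z_\lambda$ is a solution, then $Y-Z_\lambda$ is superharmonic in $D_\lambda$ and nonnegative on $\partial D_\lambda$. This proves i) and uniqueness.

 In the situation of ii), put
\[
 Y(x)=\int_{\min\set{|x|,r}}^r\frac\varrho n\big(\Lambda(r)-\Lambda(\varrho)\big)\,d\varrho .
\]
 Then $0\le Y\in C^1(\Rn)$ and $\Lap Y=(\underline\psi-\Lambda(r))\chi_{B_r}\le\psi-\Lambda(r)$. So the inclusion in ii) follows from i). If $\underline\psi=\psi$ and $\Lambda(r)>\psi(0)$, then $Y$ is positive in $B_r$ and is itself the solution.

 For existence, take $\underline\psi(x)=\min_{|y|\ge|x|}\psi(y)$ and choose $r$ with $\Lambda(r)\ge\lambda$. The obstacle problem in $B_{r+1}$ with zero boundary values has a solution in $W^{2,p}$ for all $p<\infty$, see \cite[Ch.~1]{Fr}. By the argument for i), it lies below $Y$. As $\psi\ge\lambda$ outside $B_r$, its extension by zero solves \eqref{eq:obstacle}.

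 iii) In $\set{\psi<\lambda}$, the function $Z_\lambda$ is strictly superharmonic and so has no zero. Moreover, $\Lap Z_\lambda=0$ a.e.\ outside $D_\lambda$, and $\int\Lap Z_\lambda=0$.

 iv) By i), $Z_\lambda-Z_{\lambda'}\ge0$. This difference lies in $W_0^{1,2}(D_\lambda)$. Its negative Laplacian equals $\lambda-\lambda'$ in $D_{\lambda'}$ and is at most $\lambda-\lambda'$ in $D_\lambda$. The weak maximum principle gives both inequalities. The integral formula follows, because $Z_\lambda=0$ for $\lambda\le\min\psi$.
\end{proof}

Thus $\Theta(\lambda):=\int Z_\lambda=\int_{-\infty}^\lambda T$ is convex, and strictly increasing for $\lambda>\min\psi$. Its inverse is $\lambda(t)$, and
\begin{equation}\label{eq:dlambda}
 dt=T(\lambda)\,d\lambda .
\end{equation}

\section{Comparison with torsion functions}\label{sec:key}

The time integrals of solutions obey a comparison principle that does not require the data to be ordered.

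\begin{lemma}\label{lem:comp}
 Let $v_1,v_2$ solve \eqref{eq:v} with bounded data $e^{-\psi_1},e^{-\psi_2}$, and let $U_i(s)=\int_0^sv_i$. Let $B$ be a ball or $B=\Rn$, let $S>0$, and let $Y\in C^0(\overline B)$ be nonnegative with $\Lap Y\le\psi_1-\psi_2$ in $\mathcal D'(B)$. If $B$ is a ball, assume that $U_1\le U_2+Y$ on $\partial B\times[0,S]$. Then $U_1\le U_2+Y$ in $B\times[0,S]$.
\end{lemma}
\begin{proof}
 Let $\eps>0$ and $0<n\eta<\ln(1+\eps/\sup v_2)$. Suppose that
\[
 G=U_1-U_2-Y-\eps s-\eta\sqrt{1+|x|^2}
\]
 is positive somewhere. Then $G$ attains its maximum at some $(x_0,s_0)\in B\times(0,S]$. At this point $G_s\ge0$, that is, $v_1\ge v_2+\eps$. By \eqref{eq:U},
\[
 \Lap G(\cdot,s_0)\ge\ln\frac{v_1}{v_2}(\cdot,s_0)-n\eta .
\]
 The right-hand side is continuous and is positive at $x_0$, which is impossible at a local maximum. Hence $G\le0$. Let $\eta\searrow0$ and then $\eps\searrow0$.
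\end{proof}

We apply this with a constant solution in the role of $v_2$. Put
\[
 \V(\lambda)=\int_0^\infty e^{-\sigma}|D_{\lambda+\sigma}|\,d\sigma .
\]

\begin{lemma}\label{lem:key}
 Let $v_0=e^{-\psi}$ be positive and continuous and tend to zero at infinity. For all $\ell,\lambda\in\R$ and $k>0$, the functions $U,w,N,\mu$ at time $\ell$ satisfy
\begin{gather}
 Z_\mu\le U\le Z_\lambda+e^{\ell-\lambda},\label{eq:keyU}\\
 w\le e^{\ell+1-\lambda}\ \mbox{ outside }D_\lambda,\qquad w\le\Phi_\lambda+e^{\ell+1-\lambda}\ \mbox{ in }\Rn,\label{eq:keyup}\\
 \Phi_{\mu-k}-\frac Nk\le w\le\Phi_{\mu+k}+e^{1-k}N,\label{eq:sandwich}\\
 \int\min\{w,e^{\ell+1-\lambda}\}\le e^{\ell+1-\lambda}\V(\lambda),\qquad\int\min\{U,e^{\ell-\lambda}\}\le e^{\ell-\lambda}\V(\lambda).\label{eq:tail}
\end{gather}
\end{lemma}
\begin{proof}
 By \eqref{eq:U} we have $\Lap U\le\psi-\mu$, so Lemma \ref{lem:obstacle} i) gives $U\ge Z_\mu$. The upper bound in \eqref{eq:keyU} is Lemma \ref{lem:comp} with $B=\Rn$, $v_2\equiv e^{-\lambda}$ and $Y=Z_\lambda$.

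 Since $w=U_\ell$ is nondecreasing, outside $D_\lambda$ we have $w(\ell)\le U(\ell+1)-U(\ell)\le e^{\ell+1-\lambda}$. Therefore $(w-e^{\ell+1-\lambda})_+\in W_0^{1,2}(D_\lambda)$, and $-\Lap w\le1$ yields the second part of \eqref{eq:keyup}.

 Note that $e^{\ell-\mu}=N$. Taking $\lambda=\mu+k$ in \eqref{eq:keyup} gives the upper bound in \eqref{eq:sandwich}. For the lower bound we use \eqref{eq:keyU} at time $\ell$, and also at time $\ell-k$ with $\lambda=\mu(\ell)-k$. Together with Lemma \ref{lem:obstacle} iv), this gives
\[
 k\,w(\ell)\ge U(\ell)-U(\ell-k)\ge Z_\mu-Z_{\mu-k}-N\ge k\,\Phi_{\mu-k}-N .
\]

 Finally, for all $a>0$ we have $\set{w>a}\subset D_{\ell+1-\ln a}$ and $\set{U>a}\subset D_{\ell-\ln a}$. Integrating the measures of these sets in $a$ proves \eqref{eq:tail}.
\end{proof}

In particular, \eqref{eq:keyup} shows that $v\le\Phi_\lambda/s+e^{1-\lambda}$ for every $\lambda$. Hence $\mu\to\infty$ as $\ell\to\infty$.

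\section{The Hele-Shaw flow. Proof of Theorem \ref{thm:HS}}\label{sec:HS}

Let $u_0$ be as in Theorem \ref{thm:HS}, and put $\omega(\lambda)=h(\lambda)-\ln\lambda$. As an infimum of affine functions, $\omega$ is concave and nondecreasing, and
\[
 \omega(\lambda+\sigma)\le\omega(\lambda)+\frac\sigma2\quad\mbox{for }\sigma\ge0,\qquad\omega(\lambda)=o(\lambda).
\]
By Lemma \ref{lem:obstacle} iii) and Jensen's inequality, $\int u_0^\theta\ge|D_\lambda|e^{-\theta\lambda}$. Hence $|D_\lambda|\le e^{\omega(\lambda)}$, and in particular $\omega(\lambda)\to\infty$. With \eqref{eq:talenti} we obtain, for large $\lambda$,
\begin{equation}\label{eq:size}
 \V(\lambda)\le2e^{\omega(\lambda)},\qquad\norm[\infty]{\Phi_\lambda}+T(\lambda)\le Ce^{3\omega(\lambda)} .
\end{equation}
We first compare the clocks $\ell$, $\lambda(t)$ and $\E(t)$.

\begin{lemma}\label{lem:clocks}
 Let $k=4h(\ell)$ and $\delta=\int\min\{w,e^{1-k}\}$. For large $\ell$,
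\[
 \delta\le6\ell^{-2},\qquad|\lambda(t)-\ell|+|\E(t)-\ell|\le Ch(\ell).
\]
\end{lemma}
\begin{proof}
 By \eqref{eq:tail} with $\lambda=\ell+k$ and by \eqref{eq:size},
\[
 \delta\le2e^{1-k+\omega(\ell+k)}\le2e^{1-k/2+\omega(\ell)}\le6\ell^{-2}.
\]
 In the same way, $\int\min\{U,e^{-k}\}\le1$. From \eqref{eq:keyup} we get $N\le\norm[\infty]{\Phi_{\ell+1}}+1$ and $M\le T(\ell+k)+\delta$. Since $N$ and $M$ are nondecreasing, \eqref{eq:size} gives $|\ln N|+|\ln M|\le Ch(\ell)$. By \eqref{eq:dict}, this proves the claim for $\E$.

 Integrating \eqref{eq:keyU} we find
\[
 \Theta(\ell-\ln N)\le t\le\Theta(\ell+k)+1\le\Theta(\ell+k+1),
\]
 because $T\ge1$ for large arguments. This proves the claim for $\lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
 By Lemma \ref{lem:clocks}, $\lambda(t)/\ell\to1$. As $h$ is concave and increasing, $h(\ell)$ and $h(\lambda(t))$ are comparable. This gives the estimate for $\E$.

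 Fix a large $t_0$ and let $t_1>t_0$. Let $\ell_i$ and $\lambda_i$ be the values of $\ell$ and $\lambda$ at time $t_i$. By Lemma \ref{lem:clocks} there is $H=Ch(\ell_1)$, with $C$ independent of $t_1$, such that $\ell+k\le\lambda(t)+H$ for all $t\in[t_0,t_1]$. For such $t$ we abbreviate
\[
 T=T(\lambda(t)),\quad T^*=T(\lambda(t)+H),\quad z^*=\frac{\Phi_{\lambda(t)+H}}{T^*},\quad\what=(w-e^{1-k})_+ .
\]
 We pass from $u$ to $z$ by way of $\what/M$ and $z^*$.

 By \eqref{eq:grad} we have $\int|\na(w-\what)|^2\le\delta$ and $\int|\na\what|^2\le M$. Also $\int\what=M-\delta$. Both $\what$ and $z$ belong to $W_0^{1,2}(D_{\lambda(t)+H})$, the former by \eqref{eq:keyup}. Every $\varphi$ in this space satisfies $\int\na\varphi\cdot\na z^*=\frac1{T^*}\int\varphi$. Therefore
\[
 \int\Big|\na u-\frac{\na\what}M\Big|^2\le\frac\delta{M^2},\qquad
 \int\Big|\frac{\na\what}M-\na z^*\Big|^2\le\frac1M-\frac1{T^*}+\frac{2\delta}{MT^*},\qquad
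 \int|\na z^*-\na z|^2=\frac1T-\frac1{T^*}.
\]
 We integrate in time, using $dt=M\,d\ell=T\,d\lambda$. Since $\delta\le6\ell^{-2}$, and $M$ and $T^*$ are bounded from below, the terms containing $\delta$ contribute a constant. Thus
\[
 \frac13\int_{t_0}^{t_1}\int|\na u-\na z|^2\le C+(\ell_1-\ell_0)+(\lambda_1-\lambda_0)-2\int_{\lambda_0}^{\lambda_1}\frac{T(\lambda)}{T(\lambda+H)}\,d\lambda .
\]
 The inequality $\xi\ge1+\ln\xi$ and the monotonicity of $T$ give
\[
 \int_{\lambda_0}^{\lambda_1}\frac{T(\lambda)}{T(\lambda+H)}\,d\lambda
 \ge\lambda_1-\lambda_0-\int_{\lambda_1}^{\lambda_1+H}\ln T+\int_{\lambda_0}^{\lambda_0+H}\ln T
 \ge\lambda_1-\lambda_0-H\ln\frac{T(\lambda_1+H)}{T(\lambda_0)} .
\]
 By \eqref{eq:size}, the last logarithm is at most $CH$. Since $\ell_1-\lambda_1\le H$, we arrive at
\[
 \int_{t_0}^{t_1}\int|\na u-\na z|^2\le CH^2 .
\]
 On $[1,t_0]$, both $\int|\na u|^2$ and $\int|\na z|^2=1/T$ are bounded. This proves the second estimate.

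 Finally, let $u_0\le C_0e^{-|x|^\beta}$. Then $\int u_0^\theta\le C\theta^{-n/\beta}$ for $\theta\le\frac12$, and the choice $\theta=1/\lambda$ gives $h(\lambda)\le C\ln\lambda$. By \eqref{eq:dlambda} and \eqref{eq:size}, $\lambda(t)/C\le t\le\lambda(t)^C$ for large $t$. The remaining assertions follow.
\end{proof}

\section{Convergence to a torsion function. Proof of Theorem \ref{thm:fast}}\label{sec:fast}

\subsection{Slowly growing sets of a fixed shape}

\begin{lemma}\label{lem:criterion}
 Let $u_0$ satisfy (H). Let $K\ne\emptyset$ be open and bounded, with $\Phi[K]$ continuous on $\Rn$. Let $r$ be a positive nondecreasing function with $r(\lambda+1)/r(\lambda)\to1$ as $\lambda\to\infty$. Assume that for every $\eps\in(0,1)$
\begin{equation}\label{eq:shape}
 (1-\eps)r(\lambda)K\subset D_\lambda\subset(1+\eps)r(\lambda)K\qquad\mbox{for all large }\lambda .
\end{equation}
 Then, with $\rho(t)=r(\lambda(t))$, we have $\rho^nu(\rho\,\cdot\,,t)\to\Phi[K]/T[K]$ in $X$ and $\E(t)=\lambda(t)-n\ln\rho(t)+O(1)$.
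\end{lemma}
\begin{proof}
 Write $r=r(\mu)$ and $\wtil=r^{-2}w(r\,\cdot\,,\ell)$, and recall that $\mu\to\infty$ as $\ell\to\infty$. By \eqref{eq:shape} and domain monotonicity, $r^{-2}\Phi_{\mu+\sigma}(r\,\cdot\,)\to\Phi[K]$ in $L^\infty$ and in $L^1$ for each fixed $\sigma\in\R$. The upper bound in \eqref{eq:sandwich} with $k=2$ shows that $N\le Cr^2$. Since $k$ in \eqref{eq:sandwich} is arbitrary, $\wtil\to\Phi[K]$ uniformly.

 For large $\mu$ and all $\sigma\ge0$ we have $|D_{\mu+\sigma}|\le Ce^{\sigma/2}r^n$. Hence $\V(\mu+k)\le Ce^{k/2}r^n$, with $C$ independent of $k\ge0$. By \eqref{eq:keyup} and \eqref{eq:tail} with $\lambda=\mu+k$,
\[
 \limsup_{\ell\to\infty}\int\wtil\le T[K]+Ce^{-k/2}\qquad\mbox{for all }k>0 .
\]
 With the uniform convergence, this gives $\wtil\to\Phi[K]$ in $L^1$. By \eqref{eq:grad},
\[
 \int|\na\wtil|^2\le\int\wtil\to T[K]=\int|\na\Phi[K]|^2 .
\]
 So $\wtil$ converges in $W^{1,2}$, first weakly and then strongly. Hence $r^nu(r\,\cdot\,,t)=\wtil/\int\wtil\to\Phi[K]/T[K]$ in $X$.

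 By \eqref{eq:keyU} and \eqref{eq:tail} with $\lambda=\mu$,
\[
 \Theta(\mu)\le t\le\Theta(\mu)+N\V(\mu)\le\Theta(\mu)+CT(\mu)\le\Theta(\mu+C).
\]
 Thus $\lambda(t)=\mu+O(1)$ and $\rho(t)/r\to1$. We may therefore replace $r$ by $\rho(t)$, since the dilations of $\Phi[K]$ depend continuously in $X$ on the dilation factor. The formula for $\E$ follows from \eqref{eq:dict}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
 Let $Z^Q_\lambda$ and $D^Q_\lambda$ belong to $Q$ in place of $\psi$. By uniqueness,
\[
 Z^Q_\lambda(x)=\lambda^{1+2/\beta}Z^Q_1(\lambda^{-1/\beta}x)\qquad\mbox{and}\qquad D^Q_\lambda=\lambda^{1/\beta}K\qquad\mbox{for }\lambda>0 .
\]
 In particular, $\Phi[D_\lambda^Q]$ depends continuously on $\lambda$ in $L^1$. Differentiating the integral formula of Lemma \ref{lem:obstacle} iv) at $\lambda=1$ gives
\[
 \Phi[K]=\Big(1+\frac2\beta\Big)Z^Q_1-\frac1\beta\,x\cdot\na Z^Q_1 .
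\]
 This function is continuous, because $Z_1^Q\in C^1(\Rn)$.

 For every $\eps\in(0,1)$ there is $C_\eps$ with $(1-\eps)Q-C_\eps\le\psi\le(1+\eps)Q+C_\eps$. By Lemma \ref{lem:obstacle} i),
\[
 (1+\eps)\,Z^Q_{(\lambda-C_\eps)/(1+\eps)}\le Z_\lambda\le(1-\eps)\,Z^Q_{(\lambda+C_\eps)/(1-\eps)} .
\]
 Hence \eqref{eq:shape} holds with $r(\lambda)=\lambda^{1/\beta}$. Moreover, $T(\lambda)\sim T[K]\lambda^{(n+2)/\beta}$, so \eqref{eq:dlambda} gives
\[
 t\sim\frac{\beta\,T[K]}{\beta+n+2}\,\lambda(t)^{(\beta+n+2)/\beta}.
\]
 The asymptotic statements now follow from Lemma \ref{lem:criterion}.

 Conversely, let $K$ be smooth, bounded and strictly star-shaped. Write $K=\set{G<1}$, where $G$ is homogeneous of degree $\beta$, and smooth and positive away from the origin. For $x\ne0$, let $p(x)$ be the modulus of the normal derivative at $x$ of the torsion function of $\set{G<G(x)}$. The function $p$ is continuous and homogeneous of degree $1$, and
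\[
 \Lap\Phi[\set{G<\sigma}]=-\chi_{\set{G<\sigma}}+p\,\mathcal H^{n-1}|_{\set{G=\sigma}}\qquad\mbox{in }\mathcal D'(\Rn).
\]
 Put $Z=\int_0^1\Phi[\set{G<\sigma}]\,d\sigma$ and $Q=G+p\,|\na G|$. Then $Q$ is continuous, positive away from the origin and homogeneous of degree $\beta$. The coarea formula gives $\Lap Z=(Q-1)\chi_K$. Since $\set{Z>0}=K$ and $Q\ge1$ outside $K$, we conclude that $Z=Z_1^Q$.
\end{proof}

\section{Convergence to a self-similar solution. Proof of Theorem \ref{thm:alg}}\label{sec:alg}

Let $u_0$ be as in Theorem \ref{thm:alg}. Such data exist for every $g$, for instance a multiple of $\min\set{1,g}$. The function $b(R)=u_0(Re_1)$ is regularly varying of index $-\gamma$. The functions
\[
 v_R(y,s)=\frac1{b(R)}\,v\Big(Ry,\frac{R^2}{b(R)}\,s\Big)
\]
solve \eqref{eq:v} with data $e^{-\psi_R}:=u_0(R\,\cdot\,)/b(R)$.

\begin{lemma}\label{lem:rescaled}
 There is a positive function $W\in C^2(\Rn)\cap X$, depending only on $g$, such that for each $s>0$
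\[
 v_R(\cdot,s)\to V(\cdot,s):=s^{-\frac\gamma{\gamma+2}}W\big(s^{-\frac1{\gamma+2}}\,\cdot\,\big)\qquad\mbox{in }X\mbox{ as }R\to\infty .
\]
 It satisfies $W\Lap W+\frac1{\gamma+2}(y\cdot\na W+\gamma W)=0$, and $W/g\to1$ at infinity.
\end{lemma}
\begin{proof}
 {\bf Bounds.} Fix $\eps\in(0,\gamma-n)$. The functions $u_0(x)$ and $b(|x|)$ are comparable on $\Rn$. Hence Potter's bound gives, for large $R$ and all $y\ne0$,
\[
 \min\set{(\gamma-\eps)\ln|y|,(\gamma+\eps)\ln|y|}-C\le\psi_R(y)\le(\gamma+\eps)(\ln|y|)_++C .
\]
 In particular, $\psi_R\to-\ln g$ in $L^p_{loc}(\Rn)$ for all $p<\infty$. We apply Lemma \ref{lem:obstacle} ii) with the left-hand side as $\underline\psi$. The first part of \eqref{eq:keyup} then yields
\begin{equation}\label{eq:vRtail}
 v_R(y,s)\le C|y|^{-\gamma+\eps}\qquad\mbox{for }|y|\ge\tfrac12,\ s\ge0 .
\end{equation}
 Since $-\Lap v_R\le\frac1s$, it follows that $v_R\le C+\frac Cs$ in $\Rn$. By Lemma \ref{lem:v} iii), $v_R$ is bounded below by a positive constant on each compact subset of $\Rn\times[0,\infty)$, uniformly for large $R$. By interior H\"older and Schauder estimates \cite{Lie}, $(v_R)$ is relatively compact in $C^{2,1}_{loc}(\Rn\times(0,\infty))$ as $R\to\infty$.

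 {\bf Uniqueness of the limit.} Let $U_R=\int_0^sv_R$, $S>0$ and $A\ge1$. By \eqref{eq:vRtail}, $U_R\le CSA^{-n}$ for $|y|\ge A$ and $s\le S$. Let $Y_0$ solve $-\Lap Y_0=|\psi_R-\psi_{R'}|$ in $B_A$ with zero boundary values. Lemma \ref{lem:comp} with $Y=Y_0+CSA^{-n}$ gives
\[
 \sup_{\Rn\times[0,S]}|U_R-U_{R'}|\le CSA^{-n}+C(A)\norm[L^{n+1}(B_A)]{\psi_R-\psi_{R'}} .
\]
 Hence $U_R$ converges as $R\to\infty$. The same estimate applies to two different initial data with the same $g$, so the limit depends only on $g$. Consequently, $v_R=\partial_sU_R$ converges in $C^{2,1}_{loc}$ to a positive solution $V$ of $V_s=V\Lap V$. By \eqref{eq:vRtail} and \eqref{eq:grad}, the convergence holds in $X$ for each $s>0$.

 {\bf Properties.} For $\theta>0$ we have
\[
 v_{\theta R}(y,s)=\frac{b(R)}{b(\theta R)}\,v_R\Big(\theta y,\frac{\theta^2b(R)}{b(\theta R)}\,s\Big).
\]
 In the limit, $V(y,s)=\theta^\gamma V(\theta y,\theta^{\gamma+2}s)$. Thus $V$ has the stated form with $W=V(\cdot,1)$, and the equation for $W$ follows.

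 In the annulus $\frac12\le|y|\le2$, the functions $v_R$ are uniformly bounded and their data converge uniformly to $g$. For $|y_0|=1$ and $\eta>0$ we can therefore use
\[
 g(y_0)\pm\big(\eta+C_\eta|y-y_0|^2+C_\eta's\big)
\]
 as barriers for the linear operator $\partial_s-v_R\Lap$ in this annulus. It follows that $V(\cdot,s)\to g$ uniformly on $\partial B_1$ as $s\to0$. This means that $W/g\to1$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
 For large $s$ choose $R$ with $R^2/b(R)=s$, so that $R\to\infty$ as $s\to\infty$. Let $I=\int W$. By Lemma \ref{lem:rescaled},
\[
 R^nu(R\,\cdot\,,t)\to\frac WI\ \mbox{ in }X,\qquad s\,m(s)\sim IR^{n+2},\qquad\frac{m(\theta s)}{m(s)}\to\theta^{-\frac{\gamma-n}{\gamma+2}}\quad(\theta>0).
\]
 Karamata's theorem gives $t\sim\frac{\gamma+2}{n+2}\,s\,m(s)\sim(aR)^{n+2}$, where $a^{n+2}=\frac{\gamma+2}{n+2}I$. Hence $t^{\frac n{n+2}}u(t^{\frac1{n+2}}\,\cdot\,,t)$ converges in $X$ to $F:=a^nW(a\,\cdot\,)/I$.

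 This probability density solves \eqref{eq:profile}, and $F/g$ has a positive limit at infinity. Integrating \eqref{eq:profile} against cut-off functions gives $\int|\na F|^2=\frac{\gamma-n}{n+2}$. This yields the limit of $t\int|\na u|^2$. Together with \eqref{eq:profile}, it also shows that $t^{-\frac n{n+2}}F(t^{-\frac1{n+2}}x)$ solves the equation in \eqref{eq:prob}.

 If $\widetilde F$ is another density with the stated properties, apply the convergence result to $u_0=\widetilde F$. The corresponding solution is $(1+t)^{-\frac n{n+2}}\widetilde F((1+t)^{-\frac1{n+2}}x)$, and hence $\widetilde F=F$.
\end{proof}

\section{Classification. Proof of Theorem \ref{thm:class}}\label{sec:class}

\subsection{The possible profiles}

Let $f$ be an asymptotic profile of $u$. It is a continuous probability density that tends to zero at infinity. After dilating $f$, we may assume that $\max f=1$ and $\rho=\norm[\infty]{u}^{-1/n}$. Regarding $\rho$ as a function of $\ell$, we then have
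\begin{equation}\label{eq:normal}
 \rho^n=\frac MN,\qquad\frac{w(\rho\,\cdot\,,\ell)}N\to f\quad\mbox{in }L^1\cap L^\infty\mbox{ as }\ell\to\infty .
\end{equation}
Put $P=\set{f>0}$, $c=N/\rho^2$ and
\[
 W_\ell(y,\tau)=\frac{w(\rho(\ell)y,\ell+\tau)}{N(\ell)},\qquad\mbox{so that}\qquad\partial_\tau\ln W_\ell=1+c(\ell)\Lap W_\ell .
\]

\begin{lemma}\label{lem:profile}
 There are $\alpha>0$ and $\kappa\ge0$ with $\alpha>n\kappa$ such that
\begin{equation}\label{eq:feq}
 \Lap f+\kappa\,y\cdot\na\ln f+\alpha=0\qquad\mbox{in }\mathcal D'(P).
\end{equation}
 With $\nu=\kappa/(\alpha+2\kappa)$ we have, as $\ell\to\infty$ and locally uniformly in $\tau$,
\begin{equation}\label{eq:ratios}
 c(\ell)\to\frac1{\alpha+2\kappa},\qquad\frac{\rho(\ell+\tau)}{\rho(\ell)}\to e^{\nu\tau},\qquad\frac{N(\ell+\tau)}{N(\ell)}\to e^{2\nu\tau}.
\end{equation}
\end{lemma}
\begin{proof}
 {\bf Compactness.} The functions $M$ and $N$ are nondecreasing, while $e^{-\ell}M$ and $e^{-\ell}N$ are nonincreasing. Hence $\ln N$, $\ln\rho$ and $\ln c$ are Lipschitz continuous in $\ell$. Moreover, $c$ is bounded for large $\ell$. Otherwise $\Lap W_\ell(\cdot,0)\ge-1/c$ would make $f$ subharmonic, which is impossible for a nonzero nonnegative function that tends to zero at infinity.

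 Every sequence $\ell_j\to\infty$ therefore has a subsequence along which, locally uniformly in $\tau\in\R$,
\[
 \frac{N(\ell_j+\tau)}{N(\ell_j)}\to a(\tau),\qquad\frac{\rho(\ell_j+\tau)}{\rho(\ell_j)}\to\sigma(\tau),\qquad c(\ell_j+\tau)\to\hat c(\tau)=\hat c(0)\frac{a(\tau)}{\sigma(\tau)^2}.
\]
 Here $a$ and $\sigma$ are positive and locally Lipschitz. By \eqref{eq:normal}, $W_{\ell_j}\to a(\tau)f(y/\sigma(\tau))$ locally uniformly. Where this limit is positive, we can pass to the limit in the equation for $W_{\ell_j}$. Test functions of the form $\eta(\tau)\sigma(\tau)^{-n}\zeta(y/\sigma(\tau))$ with $\zeta\in C_0^\infty(P)$ then show that, for almost every $\tau$,
\begin{equation}\label{eq:limit}
 \hat c\,\Lap f+\frac{\sigma'}\sigma\,y\cdot\na\ln f+1-\frac{a'}a=0\qquad\mbox{in }\mathcal D'(P).
\end{equation}
 The distributions $1$ and $y\cdot\na\ln f$ on $P$ are linearly independent. Otherwise, by continuity, $f$ would be homogeneous along each entire ray that meets $P$. This is incompatible with $f$ being bounded and tending to zero at infinity.

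 {\bf A lower bound for $c$.} If $\hat c(0)=0$, then $\hat c\equiv0$, and \eqref{eq:limit} gives $\sigma\equiv1$ and $a=e^\tau$. In this case $c(\ell_j+1)/c(\ell_j)\to e$. Consequently there is $c_0>0$ such that $c(\ell+1)\ge2c(\ell)$ whenever $\ell$ is large and $c(\ell)<c_0$. As $\ln c$ is Lipschitz, it follows that $\liminf_{\ell\to\infty}c>0$.

 {\bf Identification of the limits.} Now $\hat c>0$, so \eqref{eq:limit} implies \eqref{eq:feq} for some $\alpha,\kappa\in\R$. By linear independence, these numbers are determined by $f$, and
\[
 \frac{\sigma'}\sigma=\kappa\hat c,\qquad\frac{a'}a=1-\alpha\hat c,\qquad\mbox{hence}\qquad\Big(\frac1{\hat c}\Big)'=\alpha+2\kappa-\frac1{\hat c}.
\]
 Since $1/\hat c$ is positive and bounded on $\R$, it is equal to the constant $\alpha+2\kappa$. Thus $\sigma=e^{\nu\tau}$ and $a=e^{2\nu\tau}$. These limits do not depend on the subsequence, which proves \eqref{eq:ratios}. As $N$ is nondecreasing, $\kappa\ge0$.

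 Finally, by \eqref{eq:mass},
\[
 (\ln M)'=1-\frac1M\int|\na w|^2=1-c\int|\na W_\ell(\cdot,0)|^2 .
\]
 The last integral has a positive lower limit, because $f$ is not constant. On the other hand, $M(\ell+1)/M(\ell)\to e^{(n+2)\nu}$. Hence $(n+2)\nu<1$, that is, $\alpha>n\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} i)]
 If $\kappa=0$, then $-\Lap f=\alpha$ in $P$. If $\kappa>0$, then elliptic regularity applied to \eqref{eq:feq} shows that $f$ is smooth in $P$. In this case $\theta^nf(\theta\,\cdot\,)$ with $\theta^{n+2}\kappa=\frac1{n+2}$ solves \eqref{eq:profile} on its positivity set, with $\gamma=\alpha/\kappa>n$.

 By Lemma \ref{lem:v} iii), applied in arbitrarily large balls, $N\to\infty$. Hence $\rho\to\infty$ by \eqref{eq:ratios}. Given $\theta\in(0,1)$, choose $\ell'>\ell$ with $\rho(\ell')=\rho(\ell)/\theta$. Then $N(\ell')/N(\ell)\to\theta^{-2}$ as $\ell\to\infty$, and $w(\ell)\le w(\ell')$ gives $f(y)\le\theta^{-2}f(\theta y)$. This also holds as $\theta\searrow0$ near the origin in the following sense: $\theta P\subset P$ for all $\theta\in(0,1)$. Thus $P$ is star-shaped in the sense that it contains the open segment from the origin to each of its points.
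\end{proof}

We use the term star-shaped in Theorem \ref{thm:class} in this sense. For radial $f$ it means that $P\setminus\set0$ is a punctured ball or $\Rn\setminus\set0$.

\subsection{Radially nonincreasing data}

\begin{proof}[Proof of Theorem \ref{thm:class} ii)]
 We write $\psi(r)$ for $\psi(re_1)$, and let $\Lambda(r)$ be the mean value of $\psi$ over $B_r$. The expression in the theorem is
\[
 d(r):=n\big(\psi(r)-\Lambda(r)\big)=r\Lambda'(r).
\]
 The function $r^nd(r)=n\int_0^r\varrho^n\,d\psi(\varrho)$ is nondecreasing. By Lemma \ref{lem:obstacle} ii), $D_\lambda=B_{r(\lambda)}$ with $r(\lambda)=\Lambda^{-1}(\lambda)$ for $\lambda>\psi(0)$.

 {\bf Sufficiency.} If $d\to\gamma\in(n,\infty)$, then $\psi=\Lambda+d/n$ satisfies $\psi(\theta r)-\psi(r)\to\gamma\ln\theta$, locally uniformly in $\theta>0$. So Theorem \ref{thm:alg} applies with $g(y)=|y|^{-\gamma}$. If $d\to\infty$, then $(\ln r)'(\lambda)=1/d(r(\lambda))\to0$, and Lemma \ref{lem:criterion} applies with $K=B_1$. Any two asymptotic profiles of $u$ differ by a dilation, by the normalization that led to \eqref{eq:normal}.

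 {\bf Necessity if $\kappa=0$.} By \eqref{eq:ratios}, $N(\ell+\tau)/N(\ell)\to1$, and hence $\mu(\ell+\tau)-\mu(\ell)\to\tau$. Taking suprema in \eqref{eq:sandwich} gives, for $k>1$ and large $\ell$,
\[
 r(\mu-k)^2\le2n\Big(1+\frac1k\Big)N,\qquad r(\mu+k)^2\ge2n(1-e^{1-k})N .
\]
 We use the first inequality at time $\ell+k+2$ and the second at time $\ell-k-1$. This yields
\[
 \limsup_{\ell\to\infty}\frac{r(\mu+1)^2}{r(\mu)^2}\le\frac{1+1/k}{1-e^{1-k}} .
\]
 Since $k$ is arbitrary and $\mu$ tends to infinity continuously, $r(\lambda+1)/r(\lambda)\to1$ as $\lambda\to\infty$. With $r_0=r(\lambda)$ and $r_1=r(\lambda+1)$, the monotonicity of $r^nd(r)$ gives
\[
 1=\int_{r_0}^{r_1}d(\varrho)\,\frac{d\varrho}\varrho\le\frac{d(r_1)}n\Big(\frac{r_1^n}{r_0^n}-1\Big).
\]
 Hence $d\to\infty$.

 {\bf Necessity if $\kappa>0$.} By uniqueness, $u$ and hence $f$ are radial. We first show that $f>0$ in $\Rn\setminus\set0$. Otherwise $P\setminus\set0=B_R\setminus\set0$ for some $R>0$. Choose $\zeta\in C_0^\infty(\set{R<|y|<e^\nu R})$ with $\zeta\ge0$ and $\zeta\not\equiv0$. By the equation for $W_\ell$, the difference
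\[
 \int\zeta\ln W_\ell(\cdot,1)-\int\zeta\ln W_\ell(\cdot,0)
\]
 stays bounded as $\ell\to\infty$. But $W_\ell(y,\tau)\to e^{2\nu\tau}f(e^{-\nu\tau}y)$, so the first integral converges while the second tends to $-\infty$. This is a contradiction.

 Next, $N\to\infty$, and $N(\ell-1)\le e^{-\nu}N(\ell)$ for large $\ell$. By dominated convergence,
\[
 \widetilde U_\ell:=\frac{U(\rho\,\cdot\,,\ell)}N=\int_{-\infty}^0W_\ell(\cdot,\tau)\,d\tau\to\int_{-\infty}^0e^{2\nu\tau}f(e^{-\nu\tau}\,\cdot\,)\,d\tau\qquad\mbox{uniformly in }\Rn .
\]
 In these variables, \eqref{eq:U} reads
\[
 \psi(\rho\,\cdot\,)-\mu=c\,\Lap\widetilde U_\ell-\ln W_\ell(\cdot,0).
\]
 The right-hand side converges in $\mathcal D'(\Rn\setminus\set0)$. The left-hand side is radially nondecreasing, so it converges to a finite limit at all but countably many positive radii. Since $\rho$ tends to infinity continuously, $\psi(\theta r)-\psi(r)$ converges as $r\to\infty$ for all but countably many $\theta>0$. Thus $u_0(re_1)$ is regularly varying, of some index $-\gamma$.

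 Let $\varrho$ be one of the radii of convergence. By \eqref{eq:ratios},
\[
 \gamma\nu=\lim_{\ell\to\infty}\big(\psi(\rho(\ell+1)\varrho)-\psi(\rho(\ell)\varrho)\big)=\lim_{\ell\to\infty}\big(\mu(\ell+1)-\mu(\ell)\big)=1-2\nu .
\]
 Hence $\gamma=\alpha/\kappa>n$. By Potter's bound and dominated convergence,
\[
 d(r)=\frac n{|B_1|}\int_{B_1}\big(\psi(r)-\psi(r|y|)\big)\,dy\to\frac{n\gamma}{|B_1|}\int_{B_1}\ln\frac1{|y|}\,dy=\gamma .\qedhere
\]
\end{proof}

\end{document}
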